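\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\newcommand{\Sph}{\mathbf{S}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\HFK}{\widehat{HFK}}

\begin{document}
\title{Knots with at most one integral characterizing slope}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{annulus presentation, characterizing slope, Dehn surgery, knot trace, Thurston norm}

\begin{abstract}
Abe and Tagami found eighteen knots with infinitely many non-characterizing slopes by means of special annulus presentations. We prove that every knot with a special annulus presentation, other than a twisted Whitehead double, has at most one integral characterizing slope. This bound is sharp. Moreover, for all but at most four integers $n$, such a knot shares its $n$-trace with infinitely many knots. Both conclusions hold for all eighteen knots, and for every knot of unknotting number one and genus at least two.
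\end{abstract}
\maketitle

\section{Introduction}
A knot in $\Sph^3$ cannot always be recovered from one of its Dehn surgeries. Write $M_K(r)$ for the result of $r$-surgery on a knot $K$. The slope $r$ is called \textit{characterizing} for $K$ if $K$ is the only knot $K'$ for which $M_{K'}(r)$ and $M_K(r)$ are homeomorphic as oriented manifolds. All rational slopes are characterizing for the unknot \cite{KMOS}, the trefoils and the figure-eight knot \cite{OS-trefoil}. Every knot has infinitely many characterizing slopes \cite{Lackenby}, including all but finitely many $p/q$ with $|q|\ge3$ \cite{McCoy2}.

Integral slopes are much less rigid. Baker and Motegi \cite{BM} gave the first knots with infinitely many non-characterizing slopes, and showed that no integer is characterizing for $8_6$. Abe and Tagami applied their criterion to knots with a \textit{special annulus presentation}, that is, to knots obtained from a Hopf link by one band surgery. Computing a Conway polynomial for each knot, they obtained the following.

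\begin{thm}[{\cite[Theorem~1.4]{AT}}]\label{thm:AT}
Each of
\[
6_2,\ 6_3,\ 7_6,\ 7_7,\ 8_1,\ 8_3,\ 8_4,\ 8_6,\ 8_7,\ 8_9,\
8_{10},\ 8_{11},\ 8_{12},\ 8_{13},\ 8_{14},\ 8_{17},\ 8_{20},\ 8_{21}
\]
has infinitely many non-characterizing slopes.
\end{thm}

Varvarezos \cite{Var} treated the knots $T_{2,2k+3}\#T_{-2,2k+1}$ by the same method. The criterion produces one other knot with the same $n$-surgery for all but finitely many integers $n$, and it gives no bound on the number of exceptions.

Our main theorem needs no computation for the individual knot, gives the best possible bound, and produces infinitely many knots. Let $X_K(n)$ be the \textit{$n$-trace} of $K$, which is the $4$-ball with a $2$-handle attached along $K$ with framing $n$. Its boundary is $M_K(n)$. By a \textit{twisted Whitehead double} we mean the boundary of a plumbing of a Hopf band and a possibly knotted and twisted annulus. This includes the unknot and the twist knots.

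\begin{thm}\label{thm:main}
Let $K$ be a knot with a special annulus presentation. Suppose that $K$ is not a twisted Whitehead double, or that $K=8_1$.
\begin{enumerate}
\item At most one integer is a characterizing slope for $K$.
\item For all but at most four integers $n$, there are infinitely many knots $K'$ with $X_{K'}(n)\cong X_K(n)$.
\end{enumerate}
The exceptional integers lie in $\{0,\e,2\e,3\e,4\e\}$, where $\e=\pm1$ is the sign of the presentation (of a suitable one if $K=8_1$).
\end{thm}

The trefoils show that some twisted Whitehead doubles must be excluded. The bound in (1) is attained, since $0$ is characterizing for $8_1$ by work of Merz and Santoro \cite{MS}. For knots of unknotting number one we can locate the possible exception.

\begin{thm}\label{thm:u1}
Let $K$ be a knot of genus at least two which is unknotted by changing one crossing, of sign $\e$. Then every integer other than $2\e$ is a non-characterizing slope for $K$. If $n\notin\{\e,2\e,3\e\}$, then infinitely many knots have the same $n$-trace as $K$.
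\end{thm}

\begin{cor}\label{cor:18}
Each knot in Theorem~\ref{thm:AT} has at most one integral characterizing slope. The knots $6_3$, $8_9$, $8_{12}$ and $8_{17}$ have none, and they share their $n$-traces with infinitely many knots for every integer $n$.
\end{cor}

Infinite families of knots with a common surgery go back to Osoinach \cite{Osoinach} and Teragaito \cite{Teragaito}. Abe, Jong, Luecke and Osoinach \cite{AJLO} obtained such families for every integer $n$ by iterating their operation $(\ast n)$. They distinguished the knots by Alexander polynomials, under additional conditions on the presentation. Baker, Kegel and Motegi \cite{BKM} combined this with amphicheirality to find a single knot which works for all $n$, and we borrow their use of mirror images in Corollary~\ref{cor:18}. For a knot of unknotting number one, Piccirillo \cite{Pic2} constructed a knot with the same $0$-trace, which is the original knot in the case of a twisted Whitehead double \cite[Proposition~5.3]{KS}. McCoy \cite{McCoy1} found a non-characterizing slope for every sufficiently complicated knot of unknotting number one. To our knowledge, Piccirillo also observed that the knots in Theorem~\ref{thm:u1} have only finitely many integral characterizing slopes, and we claim no novelty for that qualitative statement.

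Our construction of knots with the same trace is a form of the known ones \cite{AJLO,BM,Pic1}. What is new is the way we tell the knots apart. The core of the band is an arc in the exterior $T^2\times I$ of the Hopf link, and the construction moves this arc by an explicit element of $SL_2(\Z)$. The genera of all the resulting knots are governed by one seminorm on $\R^2$, so that most of the problem becomes linear algebra.

Section~\ref{sec:fusion} describes the action on arcs, and Section~\ref{sec:norm} introduces the seminorm and proves the genus formula. The genus is not enough in two situations. We handle the slope $0$ by bridge numbers in Section~\ref{sec:zero}, and the pair of slopes $\e,2\e$ by knot Floer homology in Section~\ref{sec:floer}. Theorems~\ref{thm:main} and \ref{thm:u1} are proved in Section~\ref{sec:proof}. Section~\ref{sec:table} returns to the eighteen knots.

\subsection{Notations}
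We use the following conventions.
\begin{itemize}
\item Knots are smooth and are compared up to unoriented isotopy. The symbol $\cong$ means an orientation-preserving diffeomorphism.
\item The genus of $K$ is $g(K)$, and $\nu(\cdot)$ is a regular neighborhood.
\item For a compact surface $S$, the sum of $\max\{0,-\chi\}$ over its components is $\chi_-(S)$.
\item The number of knots $K'$ with $X_{K'}(n)\cong X_K(n)$, including $K$ itself, is $N_K(n)$. If $n$ is characterizing for $K$, then $N_K(n)=1$.
\end{itemize}

\section{Fusions of the Hopf link and their traces}\label{sec:fusion}
In this section we encode a special annulus presentation by an arc, and we find linear maps which change the arc while preserving a given trace.

\subsection{Fusion along an arc}
Fix $\e=\pm1$, and let $H=H_1\cup H_2$ be the oriented Hopf link with linking number $\e$. Identify its exterior $E$ with $T^2\times[1,2]$, where $T^2=\R^2/\Z^2$ and $T_i=T^2\times\{i\}=\partial\nu(H_i)$. The oriented meridians $\mu_1,\mu_2$ form a basis of $H_1(E)$, and the preferred longitudes are
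\[
\lambda_1=\e\mu_2,\qquad \lambda_2=\e\mu_1 .
\]
For primitive classes $a,b\in H_1(E)$, let $E(a,b)$ be the Dehn filling along $a$ on $T_1$ and $b$ on $T_2$. Thus $\Sph^3=E(\mu_1,\mu_2)$. An automorphism $h\in SL_2(\Z)$ of $H_1(E)$ acts linearly on $T^2$. It therefore defines an orientation-preserving diffeomorphism of $E$, which we also call $h$.

By an \textit{arc} we mean a properly embedded arc $\tau\subset E$ from $T_1$ to $T_2$. When necessary we extend it radially so that its ends lie on $H$.

\begin{defn}
A \textit{fusion along $\tau$} is a knot obtained from $H$ by surgery along a band with core $\tau$ which respects the orientation of $H$. Its \textit{linking circle} $\ell$ is the boundary of a small disk $D$ which meets the band transversely in a cocore.
\end{defn}

The fusions along a given arc differ by full twists of the band, that is, by $1/k$-surgeries on $\ell$. A knot has a special annulus presentation of sign $\e$ exactly when it is a fusion along some arc \cite[Section~2.1]{AT}. The presentation $(A,b)$ consists of a Hopf band $A$ with oriented boundary $H$ and the band $b$, which may pass through the interior of $A$.

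\subsection{A linear action on arcs}
For $m\in\Z$, define $h_m\in SL_2(\Z)$ by
\[
h_m(\mu_1)=-\mu_2,\qquad h_m(\mu_2)=\mu_1+(m-2)\mu_2 .
\]
The next proof cancels a $1$-handle in two ways, as in \cite{Pic1}.

\begin{thm}\label{thm:trace}
Let $K$ be a fusion along $\tau$, let $n\in\Z$, and put $m=\e n$. For every $j\in\Z$ there is a fusion $K_j$ along $h_m^j(\tau)$ such that $X_{K_j}(n)\cong X_K(n)$.
\end{thm}

\begin{proof}
Exchanging the indices $1$ and $2$ in the definition of $h_m$ gives $h_m^{-1}$. By this symmetry and induction, it suffices to treat $j=1$. Recall that a band sum of knots in $\Sph^3$ with framings $f_1,f_2$ inherits the framing $f_1+f_2+2\operatorname{lk}$, where the two knots are oriented compatibly with the band.

Consider $E(\mu_1,\mu_1)=\Sph^1\times\Sph^2=\partial(\Sph^1\times\mathbf{B}^3)$. The cores $C_1,C_2$ of the filling solid tori are both of the form $\Sph^1\times\{\mathrm{pt}\}$. Frame $C_1$ by the slope $\mu_2+(m-2)\mu_1$ on $T_1$, and frame $C_2$ by the slope $\mu_2$ on $T_2$. Let $d_i$ be a meridian disk of the $i$-th solid torus whose boundary contains the end of $\tau$. Give $\partial d_i$ the framing induced by $d_i$, which is also the framing induced by $T_i$.

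The curve $\partial d_2$ is a preferred longitude of $H_2$. Let $B$ be the framed band sum of $C_1$ and $\partial d_2$ along the band of $K$. Let $W$ be obtained from $\Sph^1\times\mathbf{B}^3$ by attaching $2$-handles along $B\cup C_2$. The handle along $C_2$ cancels the $1$-handle and leaves a $4$-ball with boundary $E(\mu_1,\mu_2)$, in which $B$ is the knot $K$. There $\partial d_2$ has framing $0$. The framing of $C_1=H_1$ is $n-2\e$, because
\[
\mu_2+(m-2)\mu_1=\e\bigl(\lambda_1+(n-2\e)\mu_1\bigr).
\]
Hence $B$ has framing $n$, and $W\cong X_K(n)$.

The link $B\cup C_2$ arises from $C_1\cup C_2$ by pushing a finger of $C_1$ along $\tau$ and clasping it with $C_2$. Slide the clasp to the other end of $\tau$. This is an isotopy, supported in the ball $\nu(d_1\cup\tau\cup d_2)$, from $B\cup C_2$ to $C_1\cup G$, where $G$ is a band sum of $C_2$ and $\partial d_1$ along a band with core $\tau$. It respects framings if $G$ has the band sum framing. Indeed, when the other component is ignored, shrinking the union of the band and $d_2$ is a framed isotopy from $B$ to $C_1$ in the ball. The same applies to $G$ and $C_2$, and any two isotopies supported in a ball transport framings in the same way.

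Now cancel the $1$-handle with the handle along $C_1$. This leaves a $4$-ball with boundary $E(\mu_2+(m-2)\mu_1,\mu_1)$. The map $h_m$ sends these two filling classes to $\mu_1$ and $-\mu_2$, so it extends to an orientation-preserving diffeomorphism onto $E(\mu_1,\mu_2)$. The extension takes $\partial d_1$ to a preferred longitude of $H_1$ with framing $0$. It takes $C_2$ to $H_2$ with framing $n-2\e$, because
\[
h_m(\mu_2)=\e\bigl(\lambda_2+(n-2\e)\mu_2\bigr).
\]
Thus $G$ becomes a band sum $K_1$ of $H_1$ and $H_2$ along a band with core $h_m(\tau)$. We get $W\cong X_{K_1}(n-2\e+2\e')$, where $\e'$ is the linking number for orientations compatible with this band. The intersection form of $W$ is $(n)$, so $\e'=\e$. Therefore $K_1$ is a fusion along $h_m(\tau)$, and $X_{K_1}(n)\cong X_K(n)$.
\end{proof}

\section{The seminorm of an arc}\label{sec:norm}
In this section we attach to each arc a version of the Thurston norm \cite{Thurston}, and we show that it computes the genus of a fusion. Write $(u,v)$ for the class $\varphi\in H^1(E)$ with $\varphi(\mu_1)=u$ and $\varphi(\mu_2)=v$. Seifert surfaces for $H$ are dual to
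\[
\sigma=(1,1).
\]
Note that $E\setminus\tau$ is irreducible, since $H\cup\tau$ is a connected graph in $\Sph^3$.

\subsection{Admissible surfaces}
A compact oriented properly embedded surface $S\subset E$ is \textit{admissible} if it is disjoint from $\tau$ and every component of $\partial S$ is essential in $\partial E$. Such a surface has no disk components.

Every class in $H^1(E;\Z)$ is dual to an admissible surface. For a primitive class, start with a vertical annulus. Move its boundary across an end of $\tau$ until its algebraic intersection with $\tau$ is zero, and then add tubes along $\tau$. For other classes take parallel copies.

\begin{defn}
For $\varphi\in H^1(E;\Z)$, let $x_\tau(\varphi)$ be the minimum of $\chi_-(S)$ over the admissible surfaces $S$ dual to $\varphi$. A surface attaining the minimum is \textit{reduced} if it has no closed components and its boundary curves on each $T_i$ are coherently oriented.
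\end{defn}

It is immediate that
\begin{equation}\label{eq:natural}
x_{h(\tau)}(\varphi)=x_\tau(h^*\varphi)\qquad (h\in SL_2(\Z)).
\end{equation}

\begin{lem}\label{lem:reduced}
Every nonzero class $\varphi$ is dual to a reduced surface $S$. Any such $S$ is incompressible in $E\setminus\tau$. If $\varphi$ is primitive, then $S$ is connected and has one boundary curve on each $T_i$.
\end{lem}

\begin{proof}
Take a surface attaining the minimum. If its boundary on $T_i$ is not coherent, then at least two of the complementary annuli in $T_i$ lie between oppositely oriented curves. One of them misses $\tau$. Attach it to the surface and push it into $E$, which does not change $\chi_-$. Repeat this, and then discard closed components, which are trivial in $H_2(E,\partial E)$. The result is reduced.

A compression of a reduced surface creates no disks or spheres, so it would lower $\chi_-$. If $\varphi$ is primitive, coherence forces one boundary curve on each $T_i$. Neither curve is null-homologous in $E$, so they lie on the same component.
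\end{proof}

\begin{lem}\label{lem:seminorm}
The function $x_\tau$ extends to a seminorm on $H^1(E;\R)=\R^2$.
\end{lem}

\begin{proof}
We check that the argument of \cite[Section~1]{Thurston} preserves admissibility. Clearly $x_\tau(-\varphi)=x_\tau(\varphi)$. For $k>0$, parallel copies give $x_\tau(k\varphi)\le kx_\tau(\varphi)$. A surface dual to $k\varphi$ is a disjoint union of $k$ surfaces dual to $\varphi$ \cite[Lemma~1]{Thurston}, and these are admissible if their union is. So equality holds.

It remains to prove the triangle inequality for linearly independent integral classes. Represent them by reduced surfaces $S$ and $S'$. Essential curves of the same slope in $T_i$ which miss $\tau$ are isotopic in the once-punctured torus $T_i\setminus\tau$. We may therefore assume that all boundary curves are straight. By incompressibility and irreducibility, we may also assume that no circle of $S\cap S'$ bounds a disk in either surface.

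Let $S''$ be the oriented cut-and-paste sum. It misses $\tau$. Each of its boundary curves consists of segments running positively in two fixed independent directions, and hence is essential. Thus $S''$ is admissible and has no disk components. It has no sphere components, because one would contain a disk in $S$ or $S'$ bounded by a circle of intersection. Hence $\chi_-(S'')=\chi_-(S)+\chi_-(S')$. A homogeneous subadditive function on $\Z^2$ extends to a seminorm on $\R^2$.
\end{proof}

\subsection{The genus of a fusion}
We need a theorem of Gabai. Its application to a circle around a band is an idea from \cite{Gabai-band,ST}; see also \cite[Section~3]{MS}.

\begin{thm}[{\cite[Corollary~2.4]{Gabai2}}]\label{thm:Gabai}
Let $Q$ be a Haken $3$-manifold bounded by tori, let $F\subset Q$ be a Thurston norm minimizing surface, and let $T$ be a component of $\partial Q$ disjoint from $F$. Then $F$ remains norm minimizing in all but at most one of the Dehn fillings of $Q$ along $T$.
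\end{thm}

\begin{thm}\label{thm:genus}
Let $h\in SL_2(\Z)$, and let $K$ be any fusion along $h(\tau)$. Then
\[
\max\{2g(K)-2,\,0\}=x_\tau(h^*\sigma).
\]
\end{thm}

\begin{proof}
By \eqref{eq:natural} we may assume that $h$ is the identity. A reduced surface dual to $\sigma$ extends to a Seifert surface for $H$ whose interior misses $\tau$. Adding the band gives a Seifert surface for $K$ with Euler characteristic $-x_\tau(\sigma)-1$. Hence $2g(K)-2\le x_\tau(\sigma)$.

For the other inequality, let $F$ be a Seifert surface for $K$ whose genus $g_\ell$ is minimal among those disjoint from $\ell=\partial D$. Then $F\cap D$ consists of some circles and one arc joining the two points of $K\cap D$. Such an arc in $D$ is unique up to isotopy. After shrinking $D$ to a neighborhood of it, we may assume that $F\cap D$ is exactly the cocore of the band. Cut $F$ along the cocore and retract the two halves of the band. We obtain a Seifert surface for $H$ whose interior misses $\tau$. It is connected because $\e\ne0$, and its Euler characteristic is $2-2g_\ell$. So $g_\ell\ge1$ and $x_\tau(\sigma)\le 2g_\ell-2$. It now suffices to show that $g(K)=g_\ell$ when $g_\ell\ge2$.

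This is clear if $K\cup\ell$ is split. Otherwise its exterior $Q$ is Haken. Any surface in $Q$ homologous to $F$ can be turned into a Seifert surface for $K$ disjoint from $\ell$ without increasing $\chi_-$: cap off boundary curves with disks and annuli, and discard closed components. Thus $F$ is norm minimizing in $Q$, and $\chi_-(F)\ge3$.

Let $Q_0$ be the filling of $Q$ corresponding to $0$-surgery on $\ell$. Sliding a strand of $K$ over the $0$-framed circle $\ell$ passes that strand through the band, and $\ell$ can be moved to any position along the band. The arc $\tau$ is homotopic to a vertical arc, with its ends moving in $\partial E$. Hence such slides change $K\cup\ell$ into a fusion along a vertical arc together with its linking circle. That fusion bounds a genus one surface disjoint from the linking circle, namely the union of the band and a Hopf band.

So $Q_0$ contains a once-punctured torus $F_0$ bounded by a longitude of $K$. It also contains an annulus $A_0$, obtained by capping off the twice-punctured disk $D\cap Q$ along $\ell$. A class in $H_2(Q_0,\partial Q_0)$ is determined by its intersection numbers with the meridians of $K$ and $\ell$. Therefore $[F]=[F_0]+k[A_0]$ for some $k$, and this class has norm at most $1$. It follows that $Q_0$ is the exceptional filling in Theorem~\ref{thm:Gabai}. Consequently $F$ is norm minimizing in the exterior of $K$, and $g(K)=g_\ell$.
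\end{proof}

\subsection{Degenerate arcs}
We call $\tau$ \textit{degenerate} if $x_\tau$ is identically zero.

\begin{lem}\label{lem:degenerate}
A fusion along a degenerate arc is a twisted Whitehead double. More precisely, it bounds a plumbing of an annulus with the Hopf band whose oriented boundary is $H$.
\end{lem}

\begin{proof}
Reduced surfaces $S$ and $S'$ dual to $(1,0)$ and $(0,1)$ are annuli. Put them in the position used in Lemma~\ref{lem:seminorm}. Their boundaries meet once on each $T_i$, so $S\cap S'$ contains exactly one arc, which spans both annuli. A circle of intersection would miss this arc and so bound a disk. Hence there are no such circles.

Since $E$ is irreducible, cutting it along $S\cup S'$ gives a cube. So there is a diffeomorphism of $E$, preserving each $T_i$ and acting trivially on $H_1(E)$, which makes $S$ and $S'$ vertical. It extends to an orientation-preserving diffeomorphism of $(\Sph^3,H)$. The arc $\tau$ joins the bottom of the cube to the top, so it is isotopic to a vertical arc with a local knot $J$, possibly trivial. Choose a vertical Hopf band for $H$ which misses this arc. Its union with the band is a plumbing of the Hopf band and an annulus with core $J$.
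\end{proof}

\begin{lem}\label{lem:81}
The knot $8_1$ is a fusion along a non-degenerate arc.
\end{lem}

\begin{proof}
Let $D(p,q)$ be the boundary of the plumbing of two unknotted annuli whose cores $a,b$ have framings $p,q$. Its Seifert matrix is $\left(\begin{smallmatrix}p&1\\0&q\end{smallmatrix}\right)$, and its Conway polynomial is $1+pqz^2$. Up to mirror image, $8_1=D(-1,3)$. The simple closed curve in the class $a-b$ on this surface is a connected sum of $a$ and $b$, so it is unknotted. Its framing is $-1-1+3=1$. Thus the surface is a Hopf band with core framing $+1$ together with one band, and this presents $D(-1,3)$ as a fusion.

Suppose that the arc is degenerate. By Lemma~\ref{lem:degenerate}, the knot bounds a plumbing of an annulus with a Hopf band of core framing $+1$. The annulus is unknotted because $8_1$ is not a satellite knot. Hence $D(-1,3)=D(1,q)$, and the Conway polynomial gives $q=-3$. But $D(1,-3)$ is the mirror image of $D(-1,3)$, and $8_1$ is not amphicheiral.
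\end{proof}

\section{The slope zero}\label{sec:zero}
Knots with the same $0$-surgery have the same genus, so in this section we use the bridge number instead. Particular families were distinguished in this way in \cite{BGL,LO}.

\begin{thm}[{\cite[Corollary~1.4 and Lemma~2.5]{BGL}}]\label{thm:BGL}
Let $A'\subset\Sph^3$ be an annulus whose boundary $L_1\cup L_2$ has nonzero linking number. Let $K$ be a knot disjoint from $\partial A'$ and transverse to $A'$. Suppose that the exterior of $K\cup L_1\cup L_2$ contains no properly embedded annulus which joins $\partial\nu(L_1)$ to $\partial\nu(L_2)$ and has the same boundary slopes as $A'$. Then the bridge number of the knot obtained by twisting $K$ along $A'$ $j$ times tends to infinity with $j$.
\end{thm}

\begin{thm}\label{thm:zero}
If $K$ has a special annulus presentation and $g(K)\ge2$, then $N_K(0)=\infty$.
\end{thm}

\begin{proof}
Let $(A,b)$ be the presentation. Remove a thin collar of $\partial A$ from $A$ to get an annulus $A'$ containing all the ribbon singularities, and put $\partial A'=L_1\cup L_2$. The knots obtained by twisting $K$ along $A'$ are its annulus twists. They have the same $0$-surgery as $K$ \cite{Osoinach}. Since $A$ is a Hopf band, they also have the same $0$-trace \cite[Theorem~2.8]{AJOT}. So it is enough to rule out an annulus $A''$ as in Theorem~\ref{thm:BGL}.

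Suppose that $A''$ exists, and extend it so that its boundary is $L_1\cup L_2$. In the exterior of the Hopf link $L_1\cup L_2$, each boundary curve of $A'$ has infinite order in homology. Hence $A''$ can be oriented so that $\partial A''=\partial A'$. The closure $P$ of $(A\setminus A')\cup b$ is an embedded oriented pair of pants with boundary $K\cup(-\partial A')$. Gluing $P$ to $A''$ gives a map of a once-punctured torus into $\Sph^3$ whose boundary is $K$ and whose interior misses $K$. The singular Thurston norm equals the embedded one \cite[Corollary~6.18]{Gabai1}, so $g(K)\le1$. This is a contradiction.
\end{proof}

\section{Knot Floer homology of fusions}\label{sec:floer}
In this section we distinguish certain fusions of equal genus by comparing their $0$-surgeries with one closed $3$-manifold.

\subsection{A common manifold}
Isotope $\tau$ so that both ends lie over $0\in T^2$. Gluing $T_1$ to $T_2$ by the identity turns $E$ into the $3$-torus and $\tau$ into a knot. Let $Z$ be the exterior of this knot, and let $R\subset Z$ be the once-punctured torus coming from $T_1$.

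\begin{lem}\label{lem:Z}
Let $K$ be a fusion along $h(\tau)$, where $h\in SL_2(\Z)$. Let $\alpha\subset R$ be a simple closed curve whose class generates the kernel of $h^*\sigma$. Then $M_K(0)\setminus\nu(\ell)$ is obtained from $Z$ by $(+1)$- or $(-1)$-surgery on $\alpha$, relative to the framing given by $R$. The preferred longitude of $\ell$ corresponds to $\partial R$.
\end{lem}

\begin{proof}
Since $h$ induces a diffeomorphism of the $3$-torus, we may assume that it is the identity. Cutting the exterior of $K\cup\ell$ along $D$ gives the exterior of $K\cup D$, which is $Y=E\setminus\nu(\tau)$. Here the once-punctured torus $R_i=T_i\cap Y$ is the union of a copy of the twice-punctured disk $D$ and an annulus $B_i\subset\partial\nu(K)$ with core $\mu_i$. The meridian of $K$ is a longitude of the surgery solid torus, so attaching this solid torus has the effect of identifying $B_1$ with $B_2$. Therefore $M_K(0)\setminus\nu(\ell)$ is obtained from $Y$ by a gluing $f\colon R_1\to R_2$, and $\partial R_1$ is the preferred longitude of $\ell$.

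Identify $H_1(R_i)$ and $H_1(Y)$ with $H_1(E)$. Then $f_*\mu_1=\mu_2$, and $\det f_*=1$ by orientability. So $f_*\mu_2=-\mu_1+k\mu_2$ for some $k$. The glued manifold has first homology $\Z\oplus\operatorname{coker}(f_*-1)$. This group is $\Z^2$ because $\operatorname{lk}(K,\ell)=0$, and hence $k=2$. Thus
\[
f_*(w)=w+\sigma(w)(\mu_2-\mu_1),
\]
which is the action of a single Dehn twist along $\alpha$. A diffeomorphism of a once-punctured torus is determined up to isotopy, not fixing the boundary, by its action on homology. So the gluing differs from that of $Z$ by this Dehn twist, which amounts to the stated surgery.
\end{proof}

Fix a slope on $\partial Z$ meeting $\partial R$ once, and let $M$ be the corresponding Dehn filling of $Z$. The inclusion of $E\setminus\nu(\tau)$ identifies $H_1(E)$ with $H_1(M)$. For a primitive class $\varphi$, the two boundary curves of a reduced surface dual to $\varphi$ can be matched in $R$. This gives a closed connected oriented surface $\Sigma_\varphi\subset M$ of genus $1+x_\tau(\varphi)/2$. It meets $R$ in one curve, which does not separate $\Sigma_\varphi$ and whose class generates $\ker\varphi$. The class $[\Sigma_\varphi]$ is Poincar\'e dual to $\varphi$, so it depends linearly on $\varphi$.

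\subsection{The top Alexander grading}
We work over $\Z/2\Z$ and use the following results of Ozsv\'ath and Szab\'o.
\begin{itemize}
\item[(F1)] The largest $i$ with $\HFK(K,i)\ne0$ is $g=g(K)$ \cite{OS-genus}. If $g\ge2$, then $\HFK(K,g)$ is isomorphic to $HF^+(M_K(0),\mathfrak s)$, where $c_1(\mathfrak s)$ evaluates to $2g-2$ on a generator of $H_2$ \cite[Corollary~4.5]{OS-knot}.
\item[(F2)] If $HF^+(Y,\mathfrak s)\ne0$ and $\Sigma\subset Y$ is a closed connected oriented surface of positive genus, then $|\langle c_1(\mathfrak s),[\Sigma]\rangle|\le 2g(\Sigma)-2$ \cite[Theorem~7.1]{OS-prop}.
\item[(F3)] The groups $HF^+$ of three surgeries on a knot, along slopes of pairwise distance one, form an exact triangle \cite[Section~9]{OS-prop}. Its maps are induced by the surgery cobordisms, so they preserve the value of $c_1$ on a closed surface disjoint from the knot.
\item[(F4)] For two knots related by a crossing change, and the link given by the oriented resolution, the groups $\HFK$ form an exact triangle in each Alexander grading \cite[Section~10]{OS-knot}. The groups of a Hopf link vanish in gradings greater than $1$.
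\end{itemize}

For a primitive class $\varphi$ with $x_\tau(\varphi)>0$, put
\[
\rho(\varphi)=\sum_{\langle c_1(\mathfrak s),[\Sigma_\varphi]\rangle=x_\tau(\varphi)}\dim HF^+(M,\mathfrak s).
\]
The next proof uses (F2) and (F3) in the way they are used for surface bundles in \cite{OS-symp}.

\begin{lem}\label{lem:rho}
Suppose that $h^*\sigma=\pm\varphi$ and $x_\tau(\varphi)>0$. Then every fusion $K$ along $h(\tau)$ satisfies $\dim\HFK(K,g(K))=\rho(\varphi)$. In particular, $\rho(\varphi)$ is finite and positive whenever it is defined.
\end{lem}

\begin{proof}
By Theorem~\ref{thm:genus}, all fusions along $h(\tau)$ have genus $g=g(\Sigma_\varphi)\ge2$. A full twist of the band is a crossing change whose oriented resolution is $H$. So by (F4) they all have the same group $\HFK(\cdot,g)$. Twisting the band preserves the $0$-framing of $K$, and changes the meridian of $\ell$ by an arbitrary multiple of its longitude. By Lemma~\ref{lem:Z}, we may therefore choose $K$ so that $M_K(0)$ is obtained from $M$ by $(\pm1)$-surgery on $\alpha$.

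Take $\alpha\subset R$ parallel to $\Sigma_\varphi\cap R$ and disjoint from it. Let $M'$ be the surgery on $\alpha\subset M$ with the framing given by $R$. In $M'$ the surface $\Sigma_\varphi$ compresses to a connected surface of genus $g-1\ge1$. By (F2), the part of $HF^+(M')$ where $c_1$ evaluates to $2g-2$ on $\Sigma_\varphi$ vanishes. By (F3), the corresponding parts of $HF^+(M)$ and $HF^+(M_K(0))$ are isomorphic. As $\varphi$ is primitive, $\Sigma_\varphi$ generates $H_2(M_K(0))$, and (F1) gives the equality. The last assertion holds because every primitive class is $h^*\sigma$ for some $h$.
\end{proof}

\begin{thm}\label{thm:square}
Suppose that
\[
x_\tau(1,0)=x_\tau(0,1)=x_\tau(1,1)=x_\tau(1,-1)>0 .
\]
If $h^*\sigma=\pm(1,0)$, then no fusion along $h(\tau)$ is isotopic to a fusion along $\tau$.
\end{thm}

\begin{proof}
Let $a$ be the common value. Given $\mathfrak s$ with $HF^+(M,\mathfrak s)\neq0$, let $p$ and $q$ be the values of $c_1(\mathfrak s)$ on $\Sigma_{(1,0)}$ and $\Sigma_{(0,1)}$. Applying (F2) to $\Sigma_{(1,1)}$ and $\Sigma_{(1,-1)}$ gives $|p|+|q|\le a$. Hence the structures contributing to $\rho(1,0)$ have $(p,q)=(a,0)$, and those contributing to $\rho(0,1)$ have $(p,q)=(0,a)$. These two sets are disjoint, and both contribute to $\rho(1,1)$. Therefore
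\[
\rho(1,1)\ge\rho(1,0)+\rho(0,1)>\rho(1,0),
\]
and Lemma~\ref{lem:rho} distinguishes the knots.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and \ref{thm:u1}}\label{sec:proof}
In this section we deduce both theorems from the following statement about arcs.

\begin{thm}\label{thm:arc}
Let $K$ be a fusion along a non-degenerate arc $\tau$.
\begin{enumerate}
\item We have $N_K(\e m)=\infty$ in each of the following cases: $m<0$ or $m>4$; $m=0$ and $x_\tau(1,1)>0$; $m=4$ and $x_\tau(1,-1)>0$.
\item There is at most one integer $n$ with $N_K(n)=1$. If $g(K)\le1$, it can only be $0$.
\end{enumerate}
\end{thm}

\begin{proof}
Write $x=x_\tau$. For a given $m$, let $K_j$ be the knots of Theorem~\ref{thm:trace}. They have the same $\e m$-trace as $K$, and Theorem~\ref{thm:genus} gives
\begin{equation}\label{eq:orbit}
\max\{2g(K_j)-2,\,0\}=x\bigl((h_m^*)^j\sigma\bigr),\qquad
h_m^*(u,v)=(-v,\,u+(m-2)v).
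\end{equation}

(1) Suppose that $m<0$ or $m>4$. The map $h_m^*$ has determinant $1$ and trace $m-2$, so its eigenvalues $\theta^{\pm1}$ are real and irrational, with $|\theta|>1$. The integral vector $\sigma$ is not an eigenvector. Hence $\sigma=w_++w_-$ with nonzero eigenvectors $w_\pm$ for $\theta^{\pm1}$. By continuity of $x$,
\[
|\theta|^{-j}\,x\bigl((h_m^*)^{\pm j}\sigma\bigr)\longrightarrow x(w_\pm)\qquad(j\to\infty).
\]
The vectors $w_\pm$ form a basis and $x$ is not zero, so one of these limits is positive. Thus the genera of the knots $K_j$ are unbounded.

If $m=4$, then $(h_4^*)^j\sigma=\sigma-2j(1,-1)$, and the genera are unbounded when $x(1,-1)>0$. If $m=0$ and $x(1,1)>0$, then $g(K)\ge2$, and Theorem~\ref{thm:zero} applies.

(2) Put $a=x(1,1)$. We have $h_m^*\sigma=-(1,1-m)$ and $(h_m^*)^{-1}\sigma=-(1-m,1)$. If $N_K(\e m)=1$, then $K_1=K_{-1}=K$, and so
\begin{equation}\label{eq:necessary}
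x(1,1-m)=x(1-m,1)=a .
\end{equation}

Suppose that $g(K)\le1$, that is, $a=0$. Then $x(1,1-m)=|m|\,x(0,1)$, and $x(0,1)>0$ because $\tau$ is non-degenerate. Thus \eqref{eq:necessary} forces $m=0$.

Now suppose that $a>0$. By (1), only $m\in\{1,2,3,4\}$ can have $N_K(\e m)=1$. The function
\[
\psi(t)=x(1,1-t)+x(1-t,1)
\]
is convex on $\R$. It satisfies $\psi(0)=2a$ and $\psi(2)=2x(1,-1)$, and \eqref{eq:necessary} implies $\psi(m)=2a$.

Assume that \eqref{eq:necessary} holds for some $m\in\{3,4\}$. Since
\[
m(1,-1)=(1,1-m)-(1-m,1),
\]
we get $\psi(2)\le 4a/m<2a$. A convex function which takes a value below $2a$ takes the value $2a$ at most twice. Here it does so at $0$ and $m$, so there is no second solution of \eqref{eq:necessary} in $\{1,2,3,4\}$.

It remains to exclude $N_K(\e)=N_K(2\e)=1$. In that case, \eqref{eq:necessary} for $m=1,2$ is the hypothesis of Theorem~\ref{thm:square}. Since $h_1^*\sigma=-(1,0)$, the knot $K_1$ for $m=1$ differs from $K$. This contradicts $N_K(\e)=1$.
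\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:degenerate} and \ref{lem:81}, the knot $K$ is a fusion along a non-degenerate arc $\tau$. Part (1) follows from Theorem~\ref{thm:arc}(2). By Theorem~\ref{thm:arc}(1), the number $N_K(n)$ can be finite only for $n\in\{0,\e,2\e,3\e,4\e\}$. At least one of $x_\tau(1,1)$ and $x_\tau(1,-1)$ is positive, so $N_K(0)$ and $N_K(4\e)$ are not both finite. This proves (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:u1}]
The knot $K$ is obtained from an unknot $H_2$ by changing a crossing of sign $-\e$ to one of sign $\e$. This change is realized by a band sum of one strand with a small meridian $H_1$ of the other strand, where $\operatorname{lk}(H_1,H_2)=\e$ (compare \cite[Lemma~2.2]{AJOT}). The band is short and misses the interior of the meridian disk bounded by $H_1$. So $K$ is a fusion along an arc $\tau$, and the disk gives an admissible annulus dual to $(1,0)$. Thus $x_\tau(1,0)=0$, and Theorem~\ref{thm:genus} yields
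\begin{equation}\label{eq:u1}
x_\tau(u,v)=|v|\,x_\tau(1,1)=|v|\max\{2g(K)-2,\,0\}.
\end{equation}
Since $g(K)\ge2$, both $x_\tau(1,1)$ and $x_\tau(1,-1)$ are positive. By Theorem~\ref{thm:arc}(1), we have $N_K(n)=\infty$ unless $n\in\{\e,2\e,3\e\}$. Condition \eqref{eq:necessary} requires $|1-m|=1$, so it fails for $m=1$ and $m=3$.
\end{proof}

\begin{rem}
Among hyperbolic knots of unknotting number one, $0$ is characterizing precisely for the twist knots. For genus at least two, it is non-characterizing by Theorem~\ref{thm:u1}. For genus one, \eqref{eq:u1} and Lemma~\ref{lem:degenerate} recover the fact \cite{ST} that the knot is a twisted Whitehead double. Being hyperbolic, it is a twist knot, and $0$ is characterizing for all twist knots by \cite{MS}.
\end{rem}

\section{Tabulation for the eighteen knots}\label{sec:table}
In this section we specialize to the knots of Theorem~\ref{thm:AT} and record what is left open.

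\begin{proof}[Proof of Corollary~\ref{cor:18}]
All eighteen knots have special annulus presentations \cite[Lemma~5.3]{AT}. The knots $8_1$ and $8_3$ have genus one, and the others have genus at least two. The knot $8_3$ has unknotting number two. Hence only $8_1$ is a twisted Whitehead double, and Theorem~\ref{thm:main} applies to all of them.

If $K$ is amphicheiral, then taking mirror images gives $N_K(n)=N_K(-n)$. The exceptional integers in Theorem~\ref{thm:main} lie on one side of $0$, so $N_K(n)=\infty$ for all $n\neq0$. This applies to $6_3$, $8_3$, $8_9$, $8_{12}$ and $8_{17}$. Except for $8_3$, Theorem~\ref{thm:zero} also gives $N_K(0)=\infty$.
\end{proof}

Table~\ref{table} collects the conclusions. Its second row consists of the remaining knots of unknotting number one and genus at least two. That $8_6$ has no integral characterizing slope is due to \cite{BM}. Together with \cite{MS}, the table shows that the set of integral characterizing slopes of $8_1$ is exactly $\{0\}$.

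\begin{table}[h]
\begin{tabular}{|l|c|c|}
\hline
knot & integers which may & integers $n$ for which\\
& be characterizing & $N_K(n)$ may be finite\\ \hline\hline
$6_3,\ 8_9,\ 8_{12},\ 8_{17}$ & none & none\\ \hline
$6_2,\ 7_6,\ 7_7,\ 8_7,\ 8_{11},$ & $2\e$ & $\e,2\e,3\e$\\
$8_{13},\ 8_{14},\ 8_{20},\ 8_{21}$ & & \\ \hline
$8_1$ & $0$ & $0,\e,2\e,3\e$\\ \hline
$8_3$ & $0$ & $0$\\ \hline
$8_6$ & none & $\e,2\e,3\e,4\e$\\ \hline
$8_4,\ 8_{10}$ & one of $\e,2\e,3\e,4\e$ & $\e,2\e,3\e,4\e$\\ \hline
\end{tabular}
\medskip
\caption{Possible exceptions for the knots of Theorem~\ref{thm:AT}}\label{table}
\end{table}

Our arguments do not decide whether the one possible exception ever occurs in genus at least two. For the slope $2$ on $9_{42}$, this was asked in \cite{BM}.

\begin{question}
Can a knot of genus at least two with a special annulus presentation have an integral characterizing slope?
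\end{question}

They also give no information about a knot whose arcs are all degenerate.

\begin{question}
Which twisted Whitehead doubles other than $8_1$ have infinitely many non-characterizing slopes? In particular, do $6_1$ and $7_2$?
\end{question}

\end{document}
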